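\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Exotic Stein knot traces from one crossing change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yasui's theorem that every integer is the framing of infinitely many pairs of knots whose traces are homeomorphic, non-diffeomorphic Stein 4-manifolds. One handle slide and a cancellation lemma replace the Kirby diagram calculations of earlier proofs, and the knots never have to be drawn. The argument also gives the satellite form of the theorem and the failure of the Akbulut--Kirby conjecture.
\end{abstract}

\maketitle

\section{Introduction}
The \emph{$n$-trace} $X_n(K)$ of a knot $K\subset S^3$ is the union of $D^4$ and a 2-handle attached along $K$ with framing $n$. Yasui~\cite{Y} found exotic pairs of Stein traces for every $n$, and used them to answer a question on knot concordance. In this paper we derive his theorems from three elementary properties of the curve $(t+5\sin t,\ \cos t)$.

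\subsection{Exotic knot traces}
Akbulut~\cite{A2} discovered an exotic pair of traces with framing $-1$, and Kalm\'ar and Stipsicz~\cite{KS} gave infinitely many. The general result is the following.

\begin{theorem}[{\cite[Theorem 1.1]{Y}}]\label{thm:main}
For every integer $n$ there are infinitely many pairs of knots whose $n$-traces are homeomorphic, are not diffeomorphic, and both admit Stein structures.
\end{theorem}

We also prove its more precise form, in which $P_n(K)$ stands for the $n$-twisted satellite of $K$ with pattern $P$.

\begin{theorem}[{\cite[Theorem 1.2]{Y}}]\label{thm:sat}
There are patterns $P$ and $Q$ such that the following hold for every knot $K$ and every integer $n$.
\begin{enumerate}
\item $X_n(P_n(K))$ and $X_n(Q_n(K))$ are homeomorphic.
\item They are not diffeomorphic if $K$ has a Legendrian representative with $tb\ge n$ and $tb+|r|=2g_4(K)-1$.
\item Both are Stein if $K$ has a Legendrian representative with $tb\ge n+1$.
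\end{enumerate}
\end{theorem}

In the notation of \cite{Y}, the hypothesis of (2) reads $2g_4(K)=\overline{ad}(K)+2$ and $n\le\widehat{tb}(K)$, and that of (3) reads $n\le\overline{tb}(K)-1$.

We use Yasui's 4-manifolds. They are built from Akbulut's Mazur cork~\cite{A1} by attaching a 2-handle along one of its two meridians, with $K$ tied in. We also use the same general theorems as he does: Freedman's extension theorem, the Eliashberg--Gompf construction, and the adjunction inequality, applied in the manner of Akbulut and Matveyev~\cite{AM}.

The laborious step has been to recognize both manifolds as traces. Yasui finds a second diagram of the cork through a long sequence of handle moves, and obtains pictures of $P$ and $Q$ from the two diagrams. He then estimates genera using a Legendrian front of $P_n(K)$ and a ribbon move on $Q$. Hayden, Mark and Piccirillo \cite[Proposition 2.2]{HMP} relate the two patterns by eight Kirby diagrams, and Manolescu and Piccirillo~\cite{MP} encode the homeomorphism of $0$-surgeries by an RBG link. Other work changes the obstruction to a diffeomorphism, either to reach more companions \cite{HMP,HW} or to avoid analysis \cite{RW,N}, but relies on the same homeomorphisms.

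Our point is that the patterns need not be computed. The attaching circle of the cork is one crossing change away from canceling the 1-handle. Sliding it over its knotted meridian makes that change, at the cost of a local knot, and a local knot does not obstruct cancellation. Lemma~\ref{lem:cancel} shows that the remaining knot is automatically a satellite of $K$. The Stein structures and both genus bounds are visible before anything is canceled. Changing a crossing by a slide over an unknotted meridian is a standard device (see e.g.\ \cite{GS,HP}). The calculation in \cite{HMP}, which its authors trace back to Akbulut, is the closest antecedent of our argument. What we remove is the need to carry the second curve through the isotopy and the cancellation, and every later use of its diagram.

\subsection{Application to knot concordance}
Akbulut and Kirby conjectured that the $0$-surgery determines a knot up to concordance \cite[Problem 1.19]{K}. The invariant which separates our traces is itself a concordance invariant, so Yasui's disproof follows with no further computation.

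\begin{theorem}[{\cite[Theorem 1.9]{Y}}]\label{thm:AK}
Infinitely many pairs of knots have diffeomorphic $0$-surgeries and fail to be concordant, however they are oriented.
\end{theorem}

\section{Preliminaries and notations}
This section fixes conventions and states the results that we quote. A general reference is \cite{GS}.

\subsection{Knots}\label{sec:knots}
If $X$ is a smooth 4-manifold with $H_2(X)\cong\mathbb Z$, let $g(X)$ be the least genus of a smoothly embedded closed connected oriented surface representing a generator. It is preserved by all diffeomorphisms. The number $g(X_n(K))$ is the \emph{$n$-shake genus} of $K$, and it is at most the 4-genus $g_4(K)$. The next lemma is well known, and is needed only for Theorem~\ref{thm:AK}.

\begin{lemma}\label{lem:conc}
If $K_0$ and $K_1$ are concordant for some orientations, then $g(X_n(K_0))=g(X_n(K_1))$.
\end{lemma}
\begin{proof}
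Place the concordance in $D^4$, running from $K_0\subset\partial(\frac12D^4)$ to $K_1\subset\partial D^4$, and cap it with the core of the 2-handle of $X_n(K_1)$. The union of $\frac12D^4$ and a neighborhood of this disk is a trace of $K_0$ whose inclusion induces an isomorphism on $H_2$. So its framing is $n$, and $g(X_n(K_1))\le g(X_n(K_0))$. Now exchange the knots.
\end{proof}

Let $L$ be a framed link in an oriented 3-manifold $M$, and let $\Delta$ be an oriented disk transverse to $L$ whose boundary $\eta$ misses $L$. Tie the strands passing through $\Delta$, together with the push-offs defining their framings, into $n$-framed parallel copies of an oriented knot $K$. We write $L(K,n)$ for the resulting framed link in $M$. For example, a component $J$ which meets $\Delta$ once, positively, becomes $J\#K$, and its framing increases by $n$.

Equivalently, $(M,L(K,n))$ is obtained from $(M,L)$ by replacing a tubular neighborhood $N(\eta)$ with the exterior of $K$. The gluing matches $\lambda_\eta$ with $\mu_K$ and $\mu_\eta$ with $\lambda_K+n\mu_K$, where $\lambda_\eta$ is the longitude determined by $\Delta$. When $M=S^3$ and $L$ is a knot, this is the definition of the satellite $R_n(K)$, the pattern $R$ being $L$ in the solid torus $S^3\setminus \operatorname{int}N(\eta)$.

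\subsection{Legendrian knots}
A front on the cylinder $(\mathbb R/2\pi\mathbb Z)\times\mathbb R$ presents a Legendrian link in $S^1\times S^2=\partial(S^1\times D^3)$. Cutting along a vertical line gives the standard form of \cite{G}. We number framings so that the blackboard framing is the writhe. Then $tb$ is the writhe minus the number of left cusps, and $2r$ is the number of downward cusps minus the number of upward cusps. A zig-zag lowers $tb$ by one and changes $r$ by $\pm1$, with whichever sign we choose. Under connected sum with a Legendrian knot in $S^3$, both $r$ and $tb+1$ are additive.

\begin{theorem}[\cite{E,G}]\label{thm:stein}
Attach 2-handles to $S^1\times D^3$ along an oriented Legendrian link, each with framing $tb-1$. The result has a Stein structure whose class $c_1$ is represented by the cocycle assigning to each 2-handle the rotation number of its attaching circle.
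\end{theorem}

\begin{theorem}[{\cite{AM,LM}; see \cite[\S11.4]{GS}}]\label{thm:adj}
A smoothly embedded closed connected oriented surface $\Sigma$ of genus $h\ge0$ in a Stein 4-manifold, with $[\Sigma]\neq0$, satisfies
$[\Sigma]^2+|\langle c_1,[\Sigma]\rangle|\le 2h-2$.
\end{theorem}

\subsection{Contractible 4-manifolds}
The homeomorphisms come from Freedman's work.

\begin{theorem}[\cite{F,FQ}]\label{thm:freedman}
If $W$ is a compact contractible smooth 4-manifold, every orientation-preserving diffeomorphism of $\partial W$ extends to a homeomorphism of $W$.
\end{theorem}

\section{Knot traces from the Mazur cork}
Here we describe the cork by a formula and show that each of its meridians gives a family of satellite traces.

Consider the curve of Figure~\ref{fig:B},
\[
(x(t),z(t))=(t+5\sin t,\ \cos t)\in(\mathbb R/2\pi\mathbb Z)\times\mathbb R,\qquad t\in\mathbb R/2\pi\mathbb Z .
\]
It winds once around the cylinder. Only the parameters $t$ and $-t$ have the same height, and $x$ is odd, so the double points correspond to the $t\in(0,\pi)$ with $x(t)\in\pi\mathbb Z$. On $[0,\pi]$ the function $x$ increases from $0$ to a maximum and then decreases to $\pi$. The maximum lies between $\frac\pi2+5>2\pi$ and $\pi+5<3\pi$. Hence there are three double points: one with $x=\pi$, and two lower ones with $x=2\pi$. Replacing the two vertical tangencies by cusps gives the front of a Legendrian knot $B$.

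\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.1cm,y=1.7cm]
\begin{scope}
\clip (-1.571,-1.2) rectangle (4.712,1.45);
\draw (2.122,-0.827) arc (90:270:0.1 and 0.14);
\foreach \s in {0,-6.283}{\foreach \ta/\tb in {1.772/3.142,4.511/6.283}{
 \draw[thick] plot[domain=\ta:\tb,samples=40,variable=\t]
 ({\s+\t+5*sin(\t r)},{cos(\t r)});}}
\foreach \s in {0,-6.283}{\foreach \ta/\tb in {0/1.772,3.142/4.511}{
 \draw[thick,preaction={draw,white,line width=4pt}]
 plot[domain=\ta:\tb,samples=40,variable=\t]
 ({\s+\t+5*sin(\t r)},{cos(\t r)});}}
\draw[preaction={draw,white,line width=3pt}]
 (2.122,-0.827) arc (90:-90:0.1 and 0.14);
\draw (-1.571,1.3)--(4.712,1.3);
\end{scope}
\draw[dashed] (-1.571,-1.2)--(-1.571,1.45) (4.712,-1.2)--(4.712,1.45);
\node[right] at (4.75,1.3) {$\alpha$};
\node at (1.7,0.42) {$B$};
\node at (2.25,-0.68) {$\beta$};
\end{tikzpicture}
\caption{The knot $B$, with its cusps rounded, and the curves $\alpha$ and $\beta$. The dashed sides are identified.}
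\label{fig:B}
\end{figure}

Let $W$ be $S^1\times D^3$ with a $0$-framed 2-handle attached along $B$. It is contractible, since $B$ generates $\pi_1(S^1\times D^3)$. To view $B$ in $S^3=(\mathbb C\times\mathbb R)\cup\infty$, transfer its diagram to $\mathbb C$ by $(x,z)\mapsto e^{z-ix}$. The 1-handle becomes the dotted circle $A=(0\times\mathbb R)\cup\infty$, so $\partial W$ is the $0$-surgery on $A\cup B$.

The following properties of Mazur's curve are known (cf.\ \cite{A1,AM}, and \cite{PX} for the 2-bridge description). We check them from the formula.

\begin{lemma}\label{lem:B}
The knot $B$ has the following properties.
\begin{enumerate}
\item $tb(B)=2$ and $r(B)=0$.
\item One crossing change makes $B$ isotopic to $S^1\times\{pt\}$.
\item An orientation-preserving diffeomorphism of $S^3$ exchanges $A$ and $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $x'$ is even, the two branches at each crossing point in the same horizontal direction. So the three crossings are positive. There is one left cusp and one right cusp, and one is traversed upward and the other downward.

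(2) The arcs between the two lower crossings bound a bigon, which is empty because no other part of the curve has these heights. Change the lowest crossing and remove the bigon by a Reidemeister II move. The loop below the remaining crossing has winding number zero, so a Reidemeister I move removes it. What is left is an embedded circle going once around the cylinder.

(3) Realize the crossings by small displacements along the spheres centered at the origin. The distance from the origin is then $e^{\cos t}$ on $B$, so it has just one minimum and one maximum on each of $A$ and $B$. Thus $A\cup B$ is a 2-bridge link, and it is classical that the components of such a link can be exchanged.

For completeness, write $S^3=D^3\cup(S^2\times[0,1])\cup D^3$. Isotope the link to be a 4-braid in the middle, constant near the ends, and two opposite sides of a square inscribed in the equator of each ball. Let $a_s,a_s'$ and $b_s,b_s'$ be the strands of $A$ and $B$ at level $s$. A unique M\"obius involution exchanges $a_s$ with $b_s$ and $a_s'$ with $b_s'$, and it depends smoothly on $s$. For $s=0,1$ it is a half-turn preserving the square, so it extends over the ball and exchanges the two sides.
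\end{proof}

Let $\alpha$ be a horizontal circle on the cylinder above $B$, oriented by increasing $x$. It is a meridian of $A$. Let $\beta$ be a meridian of $B$. By Lemma~\ref{lem:B}(3), an orientation-preserving diffeomorphism $f$ of $\partial W$ takes $\alpha$ to $\beta$ and respects their $0$-framings. We orient $\beta$ as $f(\alpha)$. For a knot $K$ and an integer $n$, put
\[
Z_\gamma=W\cup(\text{a 2-handle along $\gamma\#K$ with framing $n$}),\qquad\gamma=\alpha,\beta .
\]

\begin{theorem}\label{thm:trace}
There are patterns $P,Q$ such that, for all $K$ and $n$, there are diffeomorphisms $Z_\alpha\cong X_n(P_n(K))$ and $Z_\beta\cong X_n(Q_n(K))$. Moreover, $Z_\alpha$ and $Z_\beta$ are homeomorphic, their boundaries are diffeomorphic, and $g(Z_\beta)\le g_4(K)$.
\end{theorem}

Both patterns come from the next lemma.

\begin{lemma}\label{lem:cancel}
Let $a\cup b$ be a framed link in $S^1\times S^2$, and let $\Delta$ be a disk as in Section~\ref{sec:knots}. Suppose that the knot $a$ is isotopic to $S^1\times\{pt\}$ and meets $\Delta$ exactly once. Then there is a pattern $R$ such that, for all $K$ and $n$, attaching 2-handles to $S^1\times D^3$ along $(a\cup b)(K,n)$ gives a trace of $R_n(K)$.
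\end{lemma}
\begin{proof}
Tying changes $a$ only by a local knot. So the tied $a$ still meets $\{pt\}\times S^2$ once after an isotopy, and its handle cancels the 1-handle. The 4-manifold is therefore a trace of the tied $b$, viewed in the 3-sphere produced by surgery on the tied $a$.

The surgery on $a$ and the replacement of $N(\eta)$ take place in disjoint solid tori, so we may identify this knot by doing the surgery first. Surgery on $a$ gives $S^3$. As $\eta$ is a meridian of $a$, it also bounds a disk disjoint from $a$, namely the rest of a sphere $\{pt\}\times S^2$. This disk determines the same longitude as $\Delta$. Hence $\eta$ is an unknot in this $S^3$, and $\lambda_\eta$ is its Seifert longitude. Let $R$ be $b$ in the complementary solid torus; it depends on neither $K$ nor $n$. Replacing $N(\eta)$ now gives $R_n(K)$ by definition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
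Up to isotopy, $f$ takes the $n$-framed knot $\alpha\#K$ to the $n$-framed knot $\beta\#K$. It therefore induces a diffeomorphism $\partial Z_\alpha\to\partial Z_\beta$, which extends to an orientation-preserving homeomorphism by Theorem~\ref{thm:freedman}.

If we ignore $B$, then $\beta\#K$ is a copy of $K$ in a ball in $S^1\times S^2$. A surface of genus $g_4(K)$ bounded by it in $S^1\times D^3$, together with the core of its handle, generates $H_2(Z_\beta)\cong\mathbb Z$ and has square $n$. So $g(Z_\beta)\le g_4(K)$, and both manifolds have intersection form $\langle n\rangle$. In particular, any description of either one as a trace has framing $n$.

For $Z_\alpha$, apply Lemma~\ref{lem:cancel} to the $0$-framed curves $a=\alpha$ and $b=B$, with $\Delta$ a small disk transverse to $\alpha$. This gives $P$.

For $Z_\beta$, move $\beta$ to the crossing in Lemma~\ref{lem:B}(2), so that it encircles the lower strand and lies in a plane containing the upper strand. Let $\beta'$ be a slightly larger concentric circle. Slide $B$ over the $0$-framed $\beta$ by joining the upper strand to $\beta'$ with a short band in this plane. The new framed knot $B'$ passes under the lower strand instead of over it, so $B'$ is isotopic to $S^1\times\{pt\}$.

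Let $\Delta$ be a small disk which misses $B$ and the band and meets each of $\beta,\beta'$ once, $\beta$ positively. Tying turns $\beta$ into the $n$-framed knot $\beta\#K$, and turns $\beta'$ into its push-off along that framing. Thus $(B'\cup\beta)(K,n)$ is the result of sliding $B$ over $\beta\#K$, and it presents $Z_\beta$. Lemma~\ref{lem:cancel} with $a=B'$ and $b=\beta$ gives $Q$.
\end{proof}

\section{Proofs of the main results}
It remains to use the one difference between the meridians: $\alpha$ is Legendrian with $tb=0$, while the standard Legendrian $\beta$ has $tb=-1$.

\begin{theorem}\label{thm:detail}
Let $\mathcal K$ be a Legendrian representative of $K$. If $n\le tb(\mathcal K)$, then $Z_\alpha$ is Stein and
\begin{equation}\label{eq:genus}
2g(Z_\alpha)\ge tb(\mathcal K)+|r(\mathcal K)|+3 .
\end{equation}
If $n\le tb(\mathcal K)-1$, then $Z_\beta$ is Stein as well.
\end{theorem}
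\begin{proof}
Add one zig-zag to $B$. By Lemma~\ref{lem:B}(1), its framing $0$ is now $tb-1$, and its rotation number $\varepsilon=\pm1$ is at our disposal.

Suppose that $n\le tb(\mathcal K)$. By adding zig-zags which increase $|r|$, we may assume that $tb(\mathcal K)=n$ without changing $tb(\mathcal K)+|r(\mathcal K)|$. The front $\alpha$ has no crossings or cusps, so $\alpha\#\mathcal K$ has $tb=n+1$ and rotation number $r(\mathcal K)$. Theorem~\ref{thm:stein} makes $Z_\alpha$ Stein. Each attaching circle runs over the 1-handle algebraically once, so the difference of the two 2-handles generates $H_2(Z_\alpha)$. This class has square $n$, and $c_1$ takes the value $r(\mathcal K)-\varepsilon$ on it. Choose $\varepsilon$ with $|r(\mathcal K)-\varepsilon|=|r(\mathcal K)|+1$. Theorem~\ref{thm:adj} gives
\[
n+|r(\mathcal K)|+1\le 2g(Z_\alpha)-2,
\]
which is \eqref{eq:genus}.

If $n\le tb(\mathcal K)-1$, arrange instead that $tb(\mathcal K)=n+1$. Realize $\beta$ as a small Legendrian unknot with $tb=-1$. Then $tb(\beta\#\mathcal K)=n+1$, and Theorem~\ref{thm:stein} applies to $Z_\beta$.
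\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sat}]
Take $P$ and $Q$ from Theorem~\ref{thm:trace}, which gives (1). Theorem~\ref{thm:detail} gives (3). Under the hypothesis of (2), inequality \eqref{eq:genus} yields $g(Z_\alpha)\ge g_4(K)+1>g(Z_\beta)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:AK}]
Fix $n$, and let $K$ be the positive torus knot $T_{2,2k+1}$, where $k\ge1$ and $2k-1>n$. It bounds a Seifert surface of genus $k$. Its usual front has $2k+1$ positive crossings and two left cusps, so $tb=2k-1$. By Theorems~\ref{thm:trace} and \ref{thm:detail}, the $n$-traces of $P_n(K)$ and $Q_n(K)$ are homeomorphic Stein manifolds with diffeomorphic boundaries, and
\[
g\bigl(X_n(Q_n(K))\bigr)\le k<g\bigl(X_n(P_n(K))\bigr).
\]
So the traces are not diffeomorphic. The right-hand side is unbounded as $k$ grows, so infinitely many distinct pairs occur. This proves Theorem~\ref{thm:main}. By Lemma~\ref{lem:conc}, the two knots of a pair are not concordant for any orientations, and the case $n=0$ is Theorem~\ref{thm:AK}.
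\end{proof}

\begin{remark}
The following refinements from \cite{Y} are not needed above, but they also require no picture of $Q$.

(1) Let $x(t)$ cross the value $\pi$ exactly $2m+1$ times before it reaches $2\pi$, keeping $x$ odd. The writhe and the number of left cusps both grow by $2m$. Lemma~\ref{lem:B} holds with the same proof, using $2m+1$ Reidemeister I moves, and hence so does everything after it. This corresponds to the parameter $m\ge0$ of \cite{Y}.

(2) In the construction of $Q$, a saddle move takes the strand of $\beta$ out of $\Delta$ and splits off a small meridian of $\eta$, that is, a core of the solid torus containing $Q$. The rest of $\beta$ and the curve $\eta$ then bound disjoint meridian disks of $B'$, so they also bound disjoint disks in the complement of $B'$. Capping off the rest of $\beta$ gives a concordance from $Q$ to the core. Hence $g_4(Q_n(K))=g_4(K)$, whereas $g_4(P_n(K))\ge g(Z_\alpha)>g_4(K)$ under the hypothesis of Theorem~\ref{thm:sat}(2). In particular, the $0$-surgery does not determine the 4-genus.
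\end{remark}

\end{document}
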